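# Global well-posedness and boundary renormalisation in a 2D temperature-velocity model with space-time white Dirichlet noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the Boussinesq system in a smooth bounded planar domain, with no-slip walls whose temperature is a white-in-time noise of arbitrary intensity $\sigma$. For spatially coloured noise we prove global well-posedness for data of any size, answering a question of Del Sarto and Lenzi. Our main result treats *space-time white* noise, for which the problem is singular. If the noise is regularised at scale $\varepsilon$, the velocity diverges as $\varepsilon\to0$. If one also adds to the wall temperature the counterterm
$$\frac{4-\pi}{16\pi^2}\,\sigma^2\log\frac1\varepsilon\ \ \mathbf e\cdot n,$$
where $\mathbf e$ is the direction of buoyancy and $n$ the outer normal, then the solutions converge on every time interval. The admissible regularisations include fast Ornstein–Uhlenbeck boundary dynamics. The limit is a Feller process, satisfies moment bounds uniformly in time, and has an invariant measure.

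## 1. Introduction

Let $\mathcal D\subset\mathbb R^2$ be a bounded domain with smooth boundary $\Gamma$ and outer normal $n$. Given a unit vector $\mathbf e$, a mean wall temperature $h\in L^2(\Gamma)$ and an intensity $\sigma>0$, we study
$$
\left\{\begin{aligned}
\partial_tu+u\cdot\nabla u+\nabla p-\Delta u&=\theta\,\mathbf e,\qquad \operatorname{div}u=0&&\text{in }\mathcal D\times(0,\infty),\\
\partial_t\theta+u\cdot\nabla\theta-\Delta\theta&=0&&\text{in }\mathcal D\times(0,\infty),\\
u=0,\qquad\theta&=h+\sigma\xi&&\text{on }\Gamma\times(0,\infty),\\
(u,\theta)|_{t=0}&=(u_0,\theta_0).
\end{aligned}\right.\tag{1.1}
$$
The unknowns are the velocity $u$, the pressure $p$ and the temperature $\theta$. The noise $\xi$ is the time derivative of a Wiener process on $\Gamma$, or a regularisation of it. As in Hasselmann's programme [13], it stands for fast fluctuations that the model does not resolve.

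Dirichlet noise produces solutions that blow up at the boundary, already for the heat equation [6, 3, 4]. For fluid models, global results are available for noise in a Neumann condition [2, 20], and for fractional Dirichlet noise with Hurst index above $3/4$ [1]. The ergodic theory of convection in [10, 11] uses forcing inside the domain.

System (1.1) was introduced by Del Sarto and Lenzi [7] in three dimensions, with spatially coloured noise. They solve it for small data, up to the time at which the noise becomes large. They ask whether the planar problem is globally well-posed at every intensity, and in what sense the model is a limit of fast-slow systems.

We answer both questions in the plane, and then remove the spatial correlation of the noise altogether. This changes the nature of the problem. At distance $\rho$ from the wall, space-time white noise generates a temperature of size $\rho^{-3/2}$, which drives a velocity of size $\rho^{1/2}$. Warm fluid rises, so the two are correlated, and the mean heat flux is of the non-integrable order $\rho^{-1}$. We show that this flux acts on the bulk like a logarithmically divergent heating from below, and we compute its coefficient. Once it is compensated, the dynamics exists for all time and is dissipative.

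Divergent boundary counterterms were found by Gerencsér and Hairer [12], in the Robin conditions of the parabolic Anderson and $\Phi^4_3$ models with noise in the bulk. See also [21] for renormalisation in linear problems with Brownian boundary data. In (1.1) both the noise and the counterterm belong to the Dirichlet condition, and the equations inside $\mathcal D$ are unchanged. We do not address uniqueness of the invariant measure, or space-time white noise in three dimensions.

## 2. Preliminaries and main results

### 2.1. Notation and functional setting

We write $\rho=\operatorname{dist}(\cdot,\Gamma)$, $Q_T=(0,T)\times\mathcal D$, and $\|\cdot\|_p$ for the norm of $L^p(\mathcal D)$. Let $\Delta$ be the Dirichlet Laplacian, $\lambda_1$ the first eigenvalue of $-\Delta$, and $A$ the Stokes operator. Set
$$\mathcal H^\alpha=\operatorname{Dom}\big((-\Delta)^{\alpha/2}\big),\qquad V^\alpha=\operatorname{Dom}(A^{\alpha/2}),$$
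with negative orders defined by duality. For $\frac12<\alpha<\frac32$, the space $\mathcal H^{-\alpha}$ is the usual $H^{-\alpha}(\mathcal D)$.

For $0\le\alpha\le2$ we have $V^\alpha\subset(\mathcal H^\alpha)^2$. Hence vector fields in $(\mathcal H^{-\alpha})^2$ belong to $V^{-\alpha}$ by restriction, and we omit the Helmholtz projection.

We use Hardy's inequality [15, Chapter 1, §11] and the trace inequality on curves parallel to $\Gamma$:
$$\|\rho^{-\alpha}f\|_2\lesssim\|f\|_{\mathcal H^\alpha},\qquad\|f\|_{\mathcal H^{-\alpha}}\lesssim\|\rho^\alpha f\|_2\qquad(0\le\alpha<\tfrac32),\tag{2.1}$$
$$\int_{\{\rho<\ell\}}|f|\,dx\lesssim\ell\,\|f\|_{W^{1,1}}\qquad(\ell>0).\tag{2.2}$$

Let $D$ be the harmonic extension from $\Gamma$, and put $P(t)=-\Delta e^{t\Delta}D$ for $t>0$ and $P(t)=0$ for $t\le0$. The kernel $P(t,x,y)\ge0$ is the Poisson kernel of the heat equation. It satisfies $\int_0^\infty\!\int_\Gamma P\,dy\,dt\le1$. With $y$ the arclength on $\Gamma$, the classical Green function bounds [8] give
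$$|\partial_t^i\partial_y^jP(t,x,y)|\lesssim t^{-\frac32-i-\frac j2}\,e^{-c|x-y|^2/t-ct}.\tag{2.3}$$

Define $\langle\operatorname{div}f,\phi\rangle=-\int f\cdot\nabla\phi$ and $\langle B(a,b),\varphi\rangle=-\int(a\cdot\nabla\varphi)\cdot b$, and set
$$\mathcal SF(t)=\int_0^te^{-(t-r)A}F\,dr,\qquad\mathcal If(t)=-\int_0^te^{(t-r)\Delta}\operatorname{div}f\,dr,\qquad\mathcal Eh(t)=(1-e^{t\Delta})Dh.$$

Throughout the paper $s=\frac{13}{10}$. The state space is $\mathcal X=V^0\times\mathcal H^{-5/4}$, and the path spaces are
$$\begin{aligned}
\mathbb V(I)&=C(I;V^0)\cap L^2(I;V^1)\cap L^{3/2}(I;V^s),\\
\mathbb F(I)&=C(I;\mathcal H^{-1})\cap L^2(I\times\mathcal D),\\
\mathbb W_T&=\{\zeta\in C([0,T];\mathcal H^{-5/4}):\ t^{1/8}\zeta\in L^2(Q_T)\}.
\end{aligned}$$
We write $\mathbb V_T$ and $\mathbb F_T$ when $I=[0,T]$. By interpolation, the first two norms in $\mathbb V(I)$ control the norms of $L^{8/3}(I;V^{3/4})$ and $L^4(I;V^{1/2})\subset L^4(I\times\mathcal D)$.

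### 2.2. Description of the approach

Following Da Prato and Debussche [5], we subtract the roughest terms. Let $Z$ solve the heat equation with boundary value $\sigma\xi$ and zero initial datum, and put
$$U=\mathcal S(Z\mathbf e),\qquad Y=\mathcal I(UZ)+\mathcal Eh.\tag{2.4}$$
With $u=U+v$ and $\theta=Z+Y+\zeta$, system (1.1) becomes
$$\left\{\begin{aligned}
v&=e^{-tA}v_0+\mathcal S\big((Y+\zeta)\mathbf e-B(u,u)\big),\\
\zeta&=e^{t\Delta}\zeta_0+\mathcal I\big(u\zeta+uY+vZ\big),
\end{aligned}\right.\tag{2.5}$$
where $(v_0,\zeta_0)=(u_0,\theta_0)$.

We solve (2.5) deterministically for every *driver*. By this we mean a triple $\mathbf Z=(Z,U,Y)$ such that
$$\|\mathbf Z\|_I:=\|Z\|_{C(I;\mathcal H^{-9/8})}+\|\rho^sZ\|_{L^{12}(I;L^4)}+\|U\|_{C^{1/16}(I;V^{3/4})}+\|Y\|_{\mathbb F(I)}$$
is finite for each compact interval $I\subset[0,\infty)$. A random driver has *bounded moments* if $\sup_{j\in\mathbb N_0}\mathbb E\|\mathbf Z\|^p_{[j,j+1]}<\infty$ for every $p<\infty$. Renormalisation enters only through $Y$.

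The obstacle to a global bound is the term $vZ$, which the energy norm of $v$ does not control. We therefore estimate the work of buoyancy by duality. The adjoint temperature is bounded independently of the size of the velocity, because the vertical velocity is the material derivative of the height $\mathbf e\cdot x$. This is a dual form of the potential energy balance used, for instance, by Paparella and Young [18]. It makes the work *sublinear* in the energy, with enough margin to pay for the missing regularity of $v$.

### 2.3. Main results

A *coloured noise* is a noise $\xi=\mathfrak m*\dot W$, where $W$ is a Wiener process with values in $H^{-\kappa}(\Gamma)$ for some $\kappa\in[0,\frac14)$, and $\mathfrak m$ is a probability measure on $[0,\infty)$. The convolution is in time, and all processes vanish for $t<0$. Thus
$$Z=\sigma\,\mathfrak m*\int_0^\cdot P(\cdot-r)\,dW_r.$$
The choice $\mathfrak m=\delta_0$ gives $\xi=\dot W$. The covariance condition of [7] corresponds, in the notation of that paper, to $\kappa=\delta_\theta/2<\frac14$.

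**Definition 2.1.** For coloured noise, $(u,\theta)$ is a *global solution* of (1.1) if, almost surely, $u-U\in\mathbb V_T$ and $\theta-Z\in\mathbb W_T$ for all $T$, and
$$u=e^{-tA}u_0+\mathcal S\big(\theta\mathbf e-B(u,u)\big),\qquad\theta=e^{t\Delta}\theta_0+Z+\mathcal Eh+\mathcal I(u\theta).$$

We will see that $t^{1/8}u\theta\in L^{4/3}(Q_T)$ in this class, so the last term is defined. Let $\mathfrak m_\varepsilon$ denote the image of $\mathfrak m$ under $a\mapsto\varepsilon^2a$.

**Theorem 2.2 (Coloured noise).** *For every coloured noise, every $\sigma>0$ and every $(u_0,\theta_0)\in\mathcal X$, system (1.1) has a unique global solution. It is adapted and depends continuously on $(u_0,\theta_0)$. As $\varepsilon\to0$, the solution driven by $\mathfrak m_\varepsilon*\dot W$ converges almost surely in $C([0,T];\mathcal X)$, for every $T$, to the solution driven by $\dot W$.*

For $\mathfrak m(da)=e^{-a}da$, the process $\xi_\varepsilon=\mathfrak m_\varepsilon*\dot W$ solves $\varepsilon^2d\xi_\varepsilon=-\xi_\varepsilon\,dt+dW$. The last assertion is then a fast-slow limit.

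Now let $W$ be a *cylindrical* Wiener process on $L^2(\Gamma)$, so that $\dot W$ is space-time white noise. Assume that $\mathfrak m$ has finite mean. Let $q:[0,\infty)\to[0,1]$ be non-increasing, with $1-q(x)\lesssim x$ and $q(x)\lesssim1/x$. For $\varepsilon\in(0,1]$,
$$\xi_\varepsilon=\mathfrak m_\varepsilon*q(\varepsilon|\partial_y|)\dot W$$
is a coloured noise with $\kappa=0$. This class contains Fourier truncations, mollifications and Ornstein–Uhlenbeck approximations. Set
$$c_*=\frac{4-\pi}{16\pi^2},\qquad\Theta(x)=\frac{q(x)^2}{16\pi^2}\int_{\mathbb R}\frac{|\hat{\mathfrak m}(x^2\sinh2\tau)|^2}{\cosh^2\tau\,(1+\cosh\tau)}\,d\tau,$$
where $\hat{\mathfrak m}(\omega)=\int e^{-i\omega a}\,\mathfrak m(da)$, and
$$C_\varepsilon=c_*\log\frac1\varepsilon+\int_0^\infty\big(\Theta(x)-c_*\mathbf 1_{x\le1}\big)\frac{dx}x.\tag{2.6}$$
The last integral is finite, and $C_\varepsilon$ does not depend on $\mathcal D$.

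**Theorem 2.3 (Space-time white noise).** *Let $\sigma>0$, $(u_0,\theta_0)\in\mathcal X$ and $a_\varepsilon\in\mathbb R$. Let $(u_\varepsilon,\theta_\varepsilon)$ be the global solution with boundary condition*
$$\theta_\varepsilon|_\Gamma=h+\sigma\xi_\varepsilon+(\sigma^2C_\varepsilon+a_\varepsilon)\,\mathbf e\cdot n.$$

1. *If $a_\varepsilon=0$, there is an adapted process $(u,\theta)$ on $[0,\infty)$ such that, in probability and for every $T$,*
$$(u_\varepsilon,\theta_\varepsilon)\to(u,\theta)\ \text{ in }C([0,T];\mathcal X),\qquad u_\varepsilon\to u\ \text{ in }L^4(Q_T).$$
*The limit is independent of $q$ and $\mathfrak m$, and is continuous in $(u_0,\theta_0)$. It is given by the unique solution of (2.5) for the driver of Proposition 3.3. It satisfies the differential equations in (1.1) in the sense of distributions.*
2. *If $|a_\varepsilon|\to\infty$, in particular if the counterterm is omitted, then $\|u_\varepsilon\|_{L^4(Q_T)}\to\infty$ in probability for every $T>0$.*

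We call the limit in part 1 the *renormalised solution*.

**Theorem 2.4 (Long-time behaviour).** *The renormalised solutions form a Feller Markov process on $\mathcal X$. For $\theta_0\in\mathcal H^{-1}$, $1\le p<\infty$ and $\gamma=\lambda_1/160$,*
$$\big(\mathbb E\|(u,\theta)(t)\|_{\mathcal X}^p\big)^{1/p}\le C_p\Big(1+e^{-\gamma t}\big(\|u_0\|_2+\|\theta_0\|_{\mathcal H^{-1}}\big)\Big)^{41},\qquad t\ge0.$$
*An invariant probability measure exists, and every invariant probability measure has finite moments of all orders. The same statements hold for coloured noise with $\mathfrak m=\delta_0$.*

### 2.4. Overview

Section 3 constructs the drivers and computes the counterterm. Section 4 solves (2.5) globally for an arbitrary driver. Section 5 combines these results to prove the three theorems.

## 3. The boundary layer problem

### 3.1. Linear estimates and coloured noise

**Lemma 3.1.** *The following maps are bounded, uniformly in $T\le1$.*

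1. *$e^{-tA}:V^0\to\mathbb V_T$ and $\mathcal S:L^{4/3}(0,T;V^{-1/2})\to\mathbb V_T$.*
2. *$e^{t\Delta}:\mathcal H^{-1}\to\mathbb F_T$ and $\mathcal I:L^{4/3}(Q_T)\to\mathbb F_T$. Moreover, there is a Hilbert space $\mathbb K$ such that $\operatorname{div}:L^{4/3}(\mathbb R\times\mathcal D)\to\mathbb K$ and $(\partial_t-\Delta)^{-1}:\mathbb K\to\mathbb F(\mathbb R)$ are bounded.*
3. *$e^{t\Delta}:\mathcal H^{-5/4}\to\mathbb W_T$ and $\mathcal I:t^{-1/8}L^{4/3}(Q_T)\to\mathbb W_T$.*

*Proof.* The bounds for the semigroups follow from the spectral theorem and from $t^{-s/2}\in L^{3/2}(0,1)$.

(1) The energy inequality bounds $\mathcal SF$ in $C([0,T];V^0)\cap L^2(0,T;V^1)$, since this space embeds in $L^4(0,T;V^{1/2})$. Young's inequality gives the remaining norm, because $\|e^{-tA}\|_{V^{-1/2}\to V^s}\lesssim t^{-9/10}\in L^{12/11}(0,1)$.

(2) Since $\mathcal H^{3/2}\subset W^{1,4}$, the divergence maps $L^{4/3}(\mathbb R\times\mathcal D)$ into
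$$L^{4/3}(\mathbb R;\mathcal H^{-3/2})\subset\mathbb K:=\dot H^{-1/4}(\mathbb R;\mathcal H^{-3/2}).$$
On the eigenspace of $-\Delta$ with eigenvalue $\lambda$, the operator $(\partial_t-\Delta)^{-1}$ has symbol $(i\omega+\lambda)^{-1}$. The inequality $\omega^2+\lambda^2\ge|\omega|^{1/2}\lambda^{3/2}$ gives the $L^2$ bound. Cauchy–Schwarz and $\int|\omega|^{1/2}(\omega^2+\lambda^2)^{-1}d\omega=C\lambda^{-1/2}$ give the bound in $C(\mathbb R;\mathcal H^{-1})$.

(3) Put $g(t)=t^{1/8}\|f(t)\|_{4/3}$. Smoothing from $\mathcal H^{-3/2}$ yields
$$\|\mathcal If(t)\|_{\mathcal H^{-5/4}}\lesssim\int_0^t(t-r)^{-1/8}r^{-1/8}g\,dr\lesssim\|g\|_{L^{4/3}},$$
$$t^{1/8}\|\mathcal If(t)\|_2\lesssim\int_0^t(t-r)^{-3/4}g\,dr+t^{-5/8}\int_0^tr^{-1/8}g\,dr.$$
Both operators in the last line map $L^{4/3}$ to $L^2$. For the first this is the Hardy–Littlewood–Sobolev inequality, and for the second it is Young's inequality on $((0,\infty),dt/t)$. Continuity in time follows by density. ∎

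For $\kappa\in[0,1]$, $b\ge0$ and $p\in\{2,4\}$ we have
$$\|\rho^b\partial_r^iP(r)g\|_p\lesssim r^{\frac{b-\kappa}2-\frac54+\frac1p-i}e^{-cr}\|g\|_{H^{-\kappa}(\Gamma)}.\tag{3.1}$$
Indeed, the kernel $e^{-c|x-y|^2/r}$ maps $L^2(\Gamma)$ to $L^2(\mathcal D)$ with norm $O(r^{3/4})$, and to $L^\infty(\mathcal D)$ with norm $O(r^{1/4})$. Together with (2.3) this proves the cases $\kappa=0,1$, and interpolation gives the others.

Define $K(\cdot)g=\mathcal S\big((P(\cdot)g)\,\mathbf e\big)$, with kernel $K(r,x,y)$. From (3.1), and from $\|P(r,\cdot,y)\|_{4/3}\lesssim r^{-3/4}e^{-cr}$ together with $L^{4/3}\subset V^{-1/2}$, we obtain
$$\|K(r)g\|_{V^{5/4}}\lesssim r^{-\frac38-\frac\kappa2}e^{-cr}\|g\|_{H^{-\kappa}}\quad(\kappa<\tfrac12),\qquad\|K(r,\cdot,y)\|_{V^{3/4}}\lesssim r^{-3/8}e^{-cr}.\tag{3.2}$$

**Proposition 3.2.** *For coloured noise and every $p<\infty$,*
$$\sup_t\mathbb E\big(\|\rho^{5/4}Z(t)\|_4^p+\|U(t)\|_{V^{5/4}}^p\big)<\infty.\tag{3.3}$$
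*Moreover, $UZ\in L^{4/3}(Q_T)$ almost surely, and (2.4) defines an adapted driver with bounded moments.*

*Proof.* By Minkowski's inequality we may take $\mathfrak m=\delta_0$. Write $W=\sum_lg_l\beta_l$, with independent Brownian motions $\beta_l$ and $\sum_l\|g_l\|_{H^{-\kappa}}^2<\infty$.

By (3.1) and (3.2), both $\|\rho^{5/4}P(r)g_l\|_4$ and $\|K(r)g_l\|_{V^{5/4}}$ are at most $Cr^{-3/8-\kappa/2}e^{-cr}\|g_l\|_{H^{-\kappa}}$. This is square integrable in $r$ because $\kappa<\frac14$. The Itô isometry, Minkowski's inequality and the equivalence of Gaussian moments give (3.3).

By (2.1), $\|UZ\|_{4/3}\lesssim\|U\|_{V^{5/4}}\|\rho^{5/4}Z\|_4$. To bound $Y$, split $UZ$ into unit time intervals, apply Lemma 3.1(2) to each piece, and sum using the exponential decay of $e^{t\Delta}$.

Next, (2.1) and (3.1) imply
$$\Big(\sum_l\|\partial_r^iP(r)g_l\|^2_{\mathcal H^{-9/8}}\Big)^{1/2}\lesssim r^{-\frac7{16}-i}e^{-cr},\qquad i=0,1.\tag{3.4}$$
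Hence $\mathbb E\|Z(t)-Z(t')\|^2_{\mathcal H^{-9/8}}\lesssim\min(1,|t-t'|^{1/8})$. Kolmogorov's criterion bounds all moments of a Hölder norm of $Z$, uniformly over unit intervals. Finally, $\|A^ie^{-tA}\|_{V^{-9/8}\to V^{3/4}}\lesssim t^{-15/16-i}e^{-ct}$ gives
$$\|U\|_{C^{1/16}([j,j+1];V^{3/4})}\lesssim\sum_{j'\le j}e^{-c(j-j')}\|Z\|_{C([j',j'+1];\mathcal H^{-9/8})}.\tag{3.5}$$
This completes the proof. ∎

The rest of this section proves the corresponding statement for white noise.

**Proposition 3.3.** *Let $\mathbf Z_\varepsilon$ be the driver (2.4) for the noise $\xi_\varepsilon$ and the mean temperature $h+\sigma^2C_\varepsilon\,\mathbf e\cdot n$. There is an adapted driver $\mathbf Z$ with bounded moments, independent of $q$ and $\mathfrak m$, such that $\mathbb E\|\mathbf Z_\varepsilon-\mathbf Z\|_{[0,T]}^p\to0$ for all $p,T<\infty$.*

### 3.2. The heat flux of one boundary mode

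Fix a component $\Gamma'$ of $\Gamma$, of length $L$. Let $\nu=-n$, and orient the unit tangent $\mathbf t$ so that $(\mathbf t,\nu)$ is positive.

For $k\in\frac{2\pi}L\mathbb Z$, extend $e^{iky}$ by zero outside $\Gamma'$. Let $z$ and $w$ be the Fourier transforms in time, at frequency $\omega$, of $P(\cdot)e^{iky}$ and $K(\cdot)e^{iky}$. Then
$$(i\omega-\Delta)z=0,\qquad z|_\Gamma=e^{iky},\qquad(i\omega+A)w=z\mathbf e.$$
Put $R=(1+k^4+\omega^2)^{1/4}$ and $\mu=\sqrt{k^2+i\omega}$, with $\operatorname{Re}\mu\ge|k|$. For $\phi\in\mathcal H^2$ define
$$\mathcal J_{\omega,k}(\phi)=\int_{\mathcal D}\bar z\,w\cdot\nabla\phi\,dx.$$

**Lemma 3.4.** *We have $|\mathcal J_{\omega,k}(\phi)|\lesssim R^{-3}\|\phi\|_{\mathcal H^2}$. If $k\ne0$, then*
$$\mathcal J_{\omega,k}(\phi)=\Lambda\int_{\Gamma'}\big(k^2\,\mathbf e\cdot\nu-ik\mu\,\mathbf e\cdot\mathbf t\big)\,\partial_\nu\phi\,dy+O\big(R^{-25/8}\|\phi\|_{\mathcal H^2}\big),$$
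*where $\Lambda=\Lambda(\omega,k)=\big(8\mu\,(\operatorname{Re}\mu)^2\,\big|\mu+|k|\big|^2\big)^{-1}$.*

*Proof.* Put $F=\nabla\phi$ and normalise $\|F\|_{H^1}=1$.

**Step 1.** *Size of the flux.* We have $z(x)=\iint P(t,x,y)e^{-i\omega t+iky}\,dy\,dt$, so $|z|\le1$. Integrating by parts twice in $t$, or four times in $y$, and using (2.3), we get $|z|\lesssim(1+R\rho)^{-4}$. Then (2.2), the energy estimate for $w$ and (2.1) give
$$\|\rho zF\|_2\lesssim R^{-3/2},\qquad\|w/\rho\|_2\lesssim\|\nabla w\|_2\lesssim\|\rho z\|_2\lesssim R^{-3/2}.\tag{3.6}$$
The first assertion follows. From now on $k\neq0$, so that $|k|\gtrsim1$ and $\operatorname{Re}\mu\simeq|\mu|\simeq R$.

**Step 2.** *The temperature.* In a collar of $\Gamma'$ we use the coordinates $(y,\rho)$. There $dx=J\,dy\,d\rho$ with $J=1+O(\rho)$. The Laplacian differs from $\Delta_0=\partial_y^2+\partial_\rho^2$ by $O(\rho)\partial_y^2$ and first-order terms, all with smooth coefficients.

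Let $\eta(\rho)$ be a cut-off supported in the collar and equal to one near $\Gamma'$. Set $z^\flat=\eta\,e^{iky-\mu\rho}$. Then $z-z^\flat\in H^1_0$ and $|(i\omega-\Delta)z^\flat|\lesssim Re^{-cR\rho}$. Hence
$$\|\nabla(z-z^\flat)\|_2\lesssim\|\rho Re^{-cR\rho}\|_2\lesssim R^{-1/2}.$$
Since also $|z-z^\flat|\lesssim(1+R\rho)^{-4}$, Hölder's and Sobolev's inequalities give
$$\|\rho(z-z^\flat)F\|_2\lesssim\|z-z^\flat\|_8^{1/2}\,\|F\|_{16}\,\|\rho(1+R\rho)^{-2}\|_{8/3}\lesssim R^{-13/8}.\tag{3.7}$$
The same bound holds with $1$ in place of $F$.

**Step 3.** *The velocity.* Define $X(\rho)$ by
$$X'+|k|X=\frac{\rho\,e^{-\mu\rho}}{2\mu(\mu+|k|)},\qquad X(0)=0.$$
Direct computation shows that
$$X'(0)=0,\qquad(\mu^2-\partial_\rho^2)(k^2-\partial_\rho^2)X=e^{-\mu\rho},\qquad\int_0^\infty Xe^{-\bar\mu\rho}\,d\rho=\Lambda.\tag{3.8}$$
Since $\operatorname{Re}\mu\ge|k|$, Duhamel's formula gives $|X|\lesssim R^{-4}e^{-|k|\rho/2}$. Put
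$$b(y)=ik\,\mathbf e\cdot\nu+\mu\,\mathbf e\cdot\mathbf t,\qquad\Psi=-\eta\,b\,Xe^{iky},\qquad w^\flat=\nabla^\perp\Psi=-\partial_\rho\Psi\,\mathbf t+J^{-1}\partial_y\Psi\,\nu.$$
Then $w^\flat\in V^2$, and all derivatives of $\eta b$ are $O(R)$. By the equation for $X$, every derivative of order $m$ of $Xe^{iky}$ is $O(R^{-1}E_m)$, where
$$E_m=R^{-3}\big(|k|^me^{-c|k|\rho}+R^me^{-cR\rho}\big).$$
Note that $E_{m-1}\lesssim E_m$, and that $\rho E_m\lesssim E_{m-1}$ after decreasing $c$.

Consider the residual $\mathbf r=(i\omega-\Delta)w^\flat-z^\flat\mathbf e$. Its curl is
$$\operatorname{curl}\mathbf r=i\omega\Delta\Psi-\Delta^2\Psi-bz^\flat+O(e^{-cR\rho}).$$
If $\Delta$ is replaced by $\Delta_0$ and no derivative falls on $\eta b$, the first three terms cancel by (3.8). Each remaining term has either a factor $O(\rho)$ or at least one derivative fewer on $Xe^{iky}$. Thus $\operatorname{curl}\mathbf r=r_1+\omega r_2$ with $|r_1|\lesssim E_3$ and $|r_2|\lesssim E_1$. Consequently,
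$$\|\rho^2r_1\|_2\lesssim R^{-5/2},\qquad\|\rho r_2\|_2\lesssim R^{-3}.$$

Let $\varphi=w-w^\flat$. In the collar, $\varphi=\nabla^\perp\Phi$ with $\Phi=-\int_0^\rho\varphi\cdot\mathbf t\,d\rho'$. Hardy's inequality gives $\|\Phi/\rho\|_2\lesssim\|\varphi\|_2$ and $\|\Phi/\rho^2\|_2\lesssim\|\nabla\varphi\|_2$ there.

Test the equation $(i\omega+A)\varphi=(z-z^\flat)\mathbf e-\mathbf r$ with $\bar\varphi$, and use $\int\mathbf r\cdot\bar\varphi=-\int\bar\Phi\operatorname{curl}\mathbf r$. This yields
$$\|\nabla\varphi\|_2^2+|\omega|\|\varphi\|_2^2\lesssim R^{-13/8}\|\nabla\varphi\|_2+|\omega|R^{-3}\|\varphi\|_2.$$
Since $|\omega|\le R^2$, we conclude that
$$\|(w-w^\flat)/\rho\|_2\lesssim R^{-13/8}.\tag{3.9}$$

**Step 4.** *Conclusion.* The first bound in (3.6) also holds for $z^\flat$. By (3.6), (3.7) and (3.9),
$$\mathcal J_{\omega,k}(\phi)=\int\overline{z^\flat}\,w^\flat\cdot F\,dx+O(R^{-25/8}).$$
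We have $|z^\flat w^\flat|\lesssim R^{-2}e^{-cR\rho}$ and $\|F(\cdot,\rho)-F(\cdot,0)\|_{L^2(dy)}\lesssim\rho^{1/2}$. Replacing $F$ by its trace $(\partial_\nu\phi)\nu$, and $J$ and $\eta$ by $1$, therefore costs $O(R^{-7/2})$.

Finally, $w^\flat\cdot\nu=-J^{-1}\eta\,(ikb+b')Xe^{iky}$. The term with $b'$ contributes $O(R^{-4})$, and (3.8) evaluates the other one. ∎

### 3.3. The renormalised heat flux

*Proof of Proposition 3.3.* By homogeneity in $\sigma$ and linearity in $h$, we take $\sigma=1$ and $h=0$.

Let $\mathfrak H=L^2(\mathbb R_+\times\Gamma)$. For $\mathbf p=(t',y)$, write $P_{\mathbf p}(t,x)=P(t-t',x,y)$, and define $K_{\mathbf p}$ likewise. The fields $Z_\varepsilon$ and $U_\varepsilon$ are the Wiener integrals of the kernels $\mathcal M_\varepsilon P_{\mathbf p}$ and $\mathcal M_\varepsilon K_{\mathbf p}$, where
$$(\mathcal M_\varepsilon f)(t')=\int q(\varepsilon|\partial_y|)f(t'+\varepsilon^2a)\,\mathfrak m(da)$$
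acts on the variable $\mathbf p$. The operators $\mathcal M_\varepsilon$ are contractions on $\mathfrak H$ and converge strongly to the identity. Let $Z$ and $U$ be the Wiener integrals of $P_{\mathbf p}$ and $K_{\mathbf p}$.

**Step 1.** *The Gaussian terms.* By (2.3), $\mathbb E|Z(t,x)|^2\lesssim\rho^{-3}$. The variance of $Z_\varepsilon-Z$ obeys the same bound and tends to zero pointwise. As $\rho^{4s-6}$ is integrable, this gives the bounds and the convergence for $\rho^sZ_\varepsilon$.

Next, (2.3) gives $\|\rho^{9/8}\partial_r^iP(r,\cdot,y)\|_2\lesssim r^{-7/16-i}e^{-cr}$. Thus (3.4) holds for an orthonormal basis $(g_l)$ of $L^2(\Gamma)$. It follows that the $Z_\varepsilon$ satisfy uniform Hölder bounds in $\mathcal H^{-9/8}$, and converge at each time. They therefore converge in $L^p(\Omega;C([0,T];\mathcal H^{-9/8}))$. Estimate (3.5) then handles $U_\varepsilon$.

**Step 2.** *Fluctuations of the flux.* Let $I$ be a unit interval, and put $f(\mathbf p_1,\mathbf p_2)=\mathbf 1_IK_{\mathbf p_1}P_{\mathbf p_2}$. Hölder's inequality gives
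$$\|f(\mathbf p_1,\mathbf p_2)\|^2_{L^{4/3}(\mathbb R\times\mathcal D)}\le\Big(\int_I\!\int_{\mathcal D}\rho^{-3/2}|K_{\mathbf p_1}|^2P_{\mathbf p_2}\Big)\,\|\rho^{3/2}P_{\mathbf p_2}\|_{L^2(\mathbb R\times\mathcal D)}.$$
The last factor is bounded, because $\|\rho^{3/2}P(r,\cdot,y)\|_2^2\lesssim r^{-1/2}e^{-cr}$.

Integrate first in $\mathbf p_2$, using $\int P_{\mathbf p_2}\,d\mathbf p_2\le1$, and then in $\mathbf p_1$, using (2.1) and (3.2). By Lemma 3.1(2), $\operatorname{div}f$ belongs to $\mathfrak H\otimes\mathfrak H\otimes\mathbb K$, with norm bounded independently of $I$.

By the product formula for Wiener integrals [17, §1.1],
$$\operatorname{div}\big(\mathbf 1_I(U_\varepsilon Z_\varepsilon-\mathbb E[U_\varepsilon Z_\varepsilon])\big)$$
is the double Wiener integral of $(\mathcal M_\varepsilon\otimes\mathcal M_\varepsilon)\operatorname{div}f$. To justify this up to the boundary, first multiply the fluxes by $\mathbf 1_{\{\rho>\delta\}}$, and then let $\delta\to0$ using Proposition 3.2 and the bound on $f$.

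These double integrals converge in $L^2(\Omega;\mathbb K)$ to that of $\operatorname{div}f$. By hypercontractivity they converge in every $L^p(\Omega;\mathbb K)$. Summing over unit intervals as in Proposition 3.2, we obtain the bounds and the convergence for $Y_\varepsilon-\mathbb EY_\varepsilon$.

**Step 3.** *Splitting the mean.* We have $(\partial_t-\Delta)\mathbb EY_\varepsilon=F_\varepsilon$ in $\mathcal H^{-2}$, where
$$\langle F_\varepsilon(t),\phi\rangle=\int_{\mathcal D}\mathbb E[U_\varepsilon Z_\varepsilon](t)\cdot\nabla\phi\,dx-C_\varepsilon\int_\Gamma(\mathbf e\cdot n)\,\partial_n\phi\,dy.$$
The heat equation maps forces in $L^2(I;\mathcal H^{-2})$ to $\mathbb F(I)$. It therefore suffices to show that $F_\varepsilon$ converges in $L^2(I;\mathcal H^{-2})$, with bounds uniform over unit intervals $I$, to a limit independent of $q$ and $\mathfrak m$.

The components of $\Gamma$ contribute additively, so we treat one component $\Gamma'$. Put $q_k=q(\varepsilon|k|)$, $P_k=L^{-1/2}P(\cdot)e^{iky}$, $K_k=L^{-1/2}K(\cdot)e^{iky}$, and
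$$\langle b_\varepsilon(r,r'),\phi\rangle=\sum_kq_k^2\int_{\mathcal D}\overline{P_k(r)}\,K_k(r')\cdot\nabla\phi\,dx.$$
By the Itô isometry, the mean flux at time $t$ is $\mathcal T_\varepsilon(0)-\mathcal T_\varepsilon(t)$, where
$$\mathcal T_\varepsilon(t)=\iint\int_t^\infty b_\varepsilon(r-\varepsilon^2a,\,r-\varepsilon^2a')\,dr\,\mathfrak m(da)\,\mathfrak m(da').$$

**Step 4.** *The transient part.* Parseval's identity, (2.3) and $\sum_kq_k^4\lesssim\varepsilon^{-1}$ give
$$\sum_kq_k^4|P_k(r,x)|^2\lesssim\min\big(r^{-5/2},\varepsilon^{-1}r^{-2}\big)\,e^{-c\rho^2/r-cr}.$$
Apply Cauchy–Schwarz with the weights $\rho^{\pm3/4}$, and use (2.1), (2.2) and (3.2). We find
$$\|b_\varepsilon(r,r')\|_{\mathcal H^{-2}}\lesssim r^{-5/8}(r')^{-3/8}\min\big(1,(r/\varepsilon^2)^{1/4}\big)\,e^{-c(r+r')}.\tag{3.10}$$
The maps $r\mapsto P(r,\cdot,y)$ and $r\mapsto K(r,\cdot,y)$ are continuous for $r>0$ in the norms just used. Hence $b_\varepsilon$ converges locally uniformly on $(0,\infty)^2$ to the continuous function $b_0$ obtained by setting $q_k=1$.

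On the set $\{\varepsilon^2\max(a,a')\le t/2\}$, the integrand of $\mathcal T_\varepsilon(t)$ is $O(r^{-1}e^{-cr})$. This part is therefore $O(t^{-1/4})$, and it converges to $\int_t^\infty b_0(r,r)\,dr$.

The complementary set has $\mathfrak m\otimes\mathfrak m$-measure $O((\varepsilon^2/t)^{1/4})$. There we bound (3.10) by $\varepsilon^{-1/4}r^{-1/2}(r')^{-3/8}e^{-c(r+r')}$. Hölder's inequality with exponents $\frac95$ and $\frac94$ shows that the time integral is $O(\varepsilon^{-1/4})$, uniformly in $a,a'$. This part is thus $O(\varepsilon^{1/4}t^{-1/4})$.

It follows that $\mathcal T_\varepsilon(\cdot)$ converges in $L^2(I;\mathcal H^{-2})$ as required.

**Step 5.** *The stationary part.* The functions $K_k/\rho$ and $\rho P_k\nabla\phi$ belong to $L^2(\mathbb R\times\mathcal D)$. Plancherel's theorem gives
$$\mathcal T_\varepsilon(0)=\frac1{2\pi L}\sum_kq_k^2\int_{\mathbb R}|\hat{\mathfrak m}(\varepsilon^2\omega)|^2\,\mathcal J_{\omega,k}\,d\omega.$$
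We insert Lemma 3.4. The mode $k=0$ and the error terms converge by dominated convergence, since $\sum_k\int R^{-25/8}d\omega<\infty$. Their limits do not depend on $q$ or $\mathfrak m$. The term containing $\mathbf e\cdot\mathbf t$ is odd in $k$, and $\operatorname{Im}\Lambda$ is odd in $\omega$, so both drop out.

What remains is $c_\varepsilon\int_{\Gamma'}(\mathbf e\cdot n)\,\partial_n\phi\,dy$, with
$$c_\varepsilon=\frac1{2\pi L}\sum_{k\ne0}q_k^2\int_{\mathbb R}|\hat{\mathfrak m}(\varepsilon^2\omega)|^2\,k^2\operatorname{Re}\Lambda\,d\omega.$$
Substitute $\mu=|k|(\cosh\tau+i\sinh\tau)$. Then $\omega=k^2\sinh2\tau$, $d\omega=2|\mu|^2d\tau$ and $|\mu+|k||^2=2k^2\cosh\tau\,(1+\cosh\tau)$. Therefore
$$k^2\operatorname{Re}\Lambda\,d\omega=\frac{d\tau}{8|k|\cosh^2\tau\,(1+\cosh\tau)},\qquad c_\varepsilon=\sum_{j\ge1}\frac1j\,\Theta\Big(\frac{2\pi\varepsilon j}L\Big).$$
By partial fractions,
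$$\int_{\mathbb R}\frac{d\tau}{\cosh^2\tau\,(1+\cosh\tau)}=\int_{\mathbb R}\Big(\frac1{\cosh^2\tau}-\frac1{\cosh\tau}+\frac1{1+\cosh\tau}\Big)d\tau=2-\pi+2.$$
Thus $\Theta(0)=c_*$.

The assumptions on $q$ and $\mathfrak m$ give $|\Theta(x)-c_*|\lesssim x$ and $\Theta(x)\lesssim x^{-2}$. The integrand in (2.6) is therefore bounded, almost everywhere continuous and $O(x^{-3})$, so its Riemann sums converge. With $\gamma_E$ denoting Euler's constant, we obtain
$$c_\varepsilon-C_\varepsilon\longrightarrow c_*\Big(\gamma_E+\log\frac L{2\pi}\Big).$$
This limit is independent of $q$ and $\mathfrak m$. The limiting driver is adapted, being a limit of adapted drivers. ∎

## 4. The remainder problem

This section is deterministic. We do not assume that the driver vanishes at $t=0$, so all statements apply from any initial time.

### 4.1. Local solutions

Extension by zero maps $V^\alpha$ into $H^\alpha(\mathbb R^2)$ for $0\le\alpha\le1$, and $H^{3/4}(\mathbb R^2)\cdot H^{3/4}(\mathbb R^2)\subset H^{1/2}(\mathbb R^2)$. Together with $V^{1/2}\subset L^4$, this gives
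$$\|B(a,b)\|_{V^{-1/2}}\lesssim\min\big(\|a\|_{V^{3/4}}\|b\|_{V^{3/4}},\ \|a\|_4\|\nabla b\|_2\big).\tag{4.1}$$
By Hölder's inequality and (2.1),
$$\|ug\|_{L^{4/3}(Q_T)}\le\|u\|_{L^4(Q_T)}\|g\|_{L^2(Q_T)},\qquad\|vZ\|_{L^{4/3}(Q_T)}\lesssim\|v\|_{L^{3/2}V^s}\|\rho^sZ\|_{L^{12}L^4}.\tag{4.2}$$

**Lemma 4.1.** *For every driver and every $(v_0,\zeta_0)\in\mathcal X$, system (2.5) has a unique maximal solution, which lies in $\mathbb V_T\times\mathbb W_T$ for $T<T^*$. For such $T$, it depends continuously on $(v_0,\zeta_0)$ and on $\mathbf Z|_{[0,T]}$. Moreover, $\zeta\in\mathbb F([t_0,T])$ for $t_0>0$, and also for $t_0=0$ if $\zeta_0\in\mathcal H^{-1}$.*

*Proof.* For $T\le1$, consider pairs $\mathbf x=(v,\zeta)$ with the norm
$$\|\mathbf x\|=\|v\|_{L^4V^{1/2}}+\|v\|_{L^{8/3}V^{3/4}}+\|v\|_{L^{3/2}V^s}+\|t^{1/8}\zeta\|_{L^2(Q_T)}.$$
This norm is dominated by that of $\mathbb V_T\times\mathbb W_T$, and $\|\zeta\|_{L^{4/3}L^2}\lesssim T^{1/8}\|\mathbf x\|$.

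Write (2.5) as $\mathbf x=\mathbf x_0+\mathcal L\mathbf x+\mathcal B(\mathbf x,\mathbf x)$, with $\mathcal L$ linear and $\mathcal B$ bilinear. By Lemma 3.1, (4.1) and (4.2), all three terms take values in $\mathbb V_T\times\mathbb W_T$, and
$$\|\mathcal B\|\lesssim1,\qquad\|\mathcal L\|\lesssim T^{1/8}+\|U\|_{L^4V^{3/4}}+\|Y\|_{L^2(Q_T)}+\|\rho^sZ\|_{L^{12}L^4}.$$
Both $\|\mathcal L\|$ and $\|\mathbf x_0\|$ tend to zero with $T$. The contraction principle gives a local solution that depends continuously on the data. Every solution has small norm on short intervals, which proves uniqueness.

The existence time can be chosen uniformly for initial data near a compact subset of $\mathcal X$, for bounded initial times and for nearby drivers. Continuity therefore propagates along any compact trajectory in finitely many steps.

If $\zeta_0\in\mathcal H^{-1}$, the same argument works without the weight $t^{1/8}$ and gives $\zeta\in\mathbb F_T$. In general, $\zeta(t_0)\in L^2$ for almost every $t_0$, and we restart there. ∎

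### 4.2. The adjoint temperature equation

Fix $T>0$. Put $\beta=\lambda_1/4$, $\varpi(t)=e^{-\beta(T-t)}$, and $I_j=[j,j+1]\cap[0,T]$ for integers $0\le j\le T$. Implicit constants in the rest of this section depend only on $\mathcal D$. We will use the Gagliardo–Nirenberg inequality
$$\|\nabla\psi\|_4^2\lesssim\|\psi\|_\infty\|\Delta\psi\|_2,\qquad\psi\in\mathcal H^2.\tag{4.3}$$
Combining it with the maximum principle, as in Step 2 below, is a device familiar from the Kazhikhov–Smagulov model [14].

**Lemma 4.2.** *Let $u=w+U^\sharp$, where $w\in C([0,T];V^0)\cap L^2(0,T;V^1)$ and $\sup_t\|U^\sharp\|_{V^{1/2}}\le1$. Let $\|\phi\|_{\mathcal H^{9/8}}\le1$ and $\sup_j\|g\|_{L^4(I_j;L^2)}\le1$. Then there is a solution $\psi\in L^2(0,T;\mathcal H^2)\cap H^1(0,T;L^2)$ of*
$$-\partial_t\psi-u\cdot\nabla\psi-\Delta\psi=\beta\psi+\mathbf e\cdot w+g,\qquad\psi(T)=\phi,$$
*such that $\|\psi\|_{L^\infty(Q_T)}\lesssim1$ and*
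$$\varpi(0)\|\nabla\psi(0)\|_2^2+\int_0^T\varpi\|\Delta\psi\|_2^2\,dt\lesssim1+\int_0^T\varpi\|\nabla w\|_2^2\,dt.\tag{4.4}$$

*Proof.* Assume first that $w$ and $U^\sharp$ are smooth.

**Step 1.** *The uniform bound.* Let $\mathcal P=-\partial_t-u\cdot\nabla-\Delta$. Let $\chi$ solve $\mathcal P\chi=\mathbf e\cdot u$ with zero boundary and terminal values. Then
$$\mathcal P(\chi+\mathbf e\cdot x)=0,$$
and the maximum principle gives $|\chi|\le2\sup_{\mathcal D}|x|$. The difference $\psi-\chi$ has terminal value $\phi\in L^\infty$ and satisfies
$$(\mathcal P-\beta)(\psi-\chi)=\beta\chi-\mathbf e\cdot U^\sharp+g.$$
The right-hand side is bounded in $L^4(I_j;L^2)$, uniformly in $j$.

Over a time $\tau$, the Dirichlet propagator of $\mathcal P$ contracts $L^\infty$. As $u$ is divergence free, it has norm at most $e^{-\lambda_1\tau}$ on $L^2$. By Nash's argument [16], in which the drift also drops out, its norm from $L^2$ to $L^\infty$ is $O(\tau^{-1/2}e^{-\lambda_1\tau/2})$. Since $\tau^{-1/2}\in L^{4/3}(0,1)$ and $\beta<\lambda_1/2$, Duhamel's formula bounds $\psi-\chi$.

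**Step 2.** *The second derivatives.* Multiply the equation by $-\Delta\psi$. Since $w$ is divergence free and vanishes on $\Gamma$, Step 1 and (4.3) give
$$\Big|\int(w\cdot\nabla\psi)\Delta\psi\Big|=\Big|\sum_{i,l}\int\partial_iw_l\,\partial_l\psi\,\partial_i\psi\Big|\lesssim\|\nabla w\|_2\|\Delta\psi\|_2,$$
$$\Big|\int(U^\sharp\cdot\nabla\psi)\Delta\psi\Big|\lesssim\|\Delta\psi\|_2^{3/2}.$$
Hence
$$-\frac d{dt}\|\nabla\psi\|_2^2+\|\Delta\psi\|_2^2\lesssim1+\|\nabla w\|_2^2+\|g\|_2^2.$$
Multiply by $\varpi$ and integrate. As $\varpi'\ge0$, we obtain (4.4).

**Step 3.** *General drifts.* Approximate $w$ and $U^\sharp$ by spectral projection and mollification in time. This preserves the bound on $U^\sharp$. Both approximations converge in $L^4(Q_T)$, and that of $w$ also converges in $L^2(0,T;V^1)$. By (4.3) and (4.4), $\nabla\psi$ stays bounded in $L^4(Q_T)$, so $\partial_t\psi$ stays bounded in $L^2(Q_T)$. A weak limit has all the stated properties. ∎

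**Lemma 4.3.** *For $v\in V^s$ and $\psi\in\mathcal H^2$,*
$$\int_{\mathcal D}|Z||v||\nabla\psi|\,dx\lesssim\|\rho^sZ\|_4\,\|v\|_{V^1}^{4/5}\,\|v\|_{V^s}^{1/5}\,\|\psi\|_\infty^{1/4}\,\|\Delta\psi\|_2^{3/4}.$$

*Proof.* The embedding $W^{1,1}\subset L^2$, applied to $|\nabla\psi|^3$, gives $\|\nabla\psi\|_6^3\lesssim\|\nabla\psi\|_4^2\|\Delta\psi\|_2$. By (2.2) and (4.3),
$$\int_{\{\rho<\ell\}}|\nabla\psi|^4\lesssim\ell\,\|\nabla\psi\|_6^3\,\|\Delta\psi\|_2\lesssim\ell\,\|\psi\|_\infty\|\Delta\psi\|_2^3.$$
By (2.1),
$$\|v\|_{L^2(\{\rho<\ell\})}\lesssim\big(\ell\|v\|_{V^1}\big)^{4/5}\big(\ell^s\|v\|_{V^s}\big)^{1/5}.$$
On the layer $\{\ell/2\le\rho<\ell\}$, Hölder's inequality now gives the claimed bound with the additional factor $\ell^{-s+\frac45+\frac s5+\frac14}=\ell^{1/100}$. Summing over dyadic $\ell$ proves the lemma. ∎

### 4.3. The global estimate

Put $M_j=1+\|\mathbf Z\|_{[j,j+1]}$ and $\gamma=\beta/40$.

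**Proposition 4.4.** *For every driver and every $(v_0,\zeta_0)\in\mathcal X$, we have $T^*=\infty$. If $\zeta_0\in\mathcal H^{-1}$, then for all $T>0$,*
$$\|v\|_{\mathbb V([(T-1)_+,T])}+\|\zeta(T)\|_{\mathcal H^{-9/8}}\lesssim G(T)^{41},\tag{4.5}$$
*where*
$$G(T)=e^{-\gamma T}\big(\|v_0\|_2+\|\zeta_0\|_{\mathcal H^{-1}}\big)+\sum_{0\le j\le T}e^{-\gamma(T-j)}M_j^{34}.$$

*Proof.* In Steps 1–4 we assume that $\zeta_0\in\mathcal H^{-1}$ and $T<T^*$.

**Step 1.** *Making the rough velocity small.* This step plays the role of the large damping parameter in [9]. Let $\delta\in(0,1]$ be a small constant, fixed in Step 2. Divide each $[j,j+1]$ into equal intervals of length comparable to, and at most, $(\delta/CM_j)^{16}$.

At a grid point $t$, let $\widetilde U(t)$ be the spectral projection of $U(t)$ onto the eigenvalues of $A$ below $\big(2(1+\|U(t)\|_{V^{3/4}})/\delta\big)^8$. Interpolate linearly between grid points, and put $U^\sharp=U-\widetilde U$. On $[j,j+1]$ we then have
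$$\|U^\sharp\|_{V^{1/2}}\le\delta,\qquad\|U^\sharp\|_{V^{3/4}}\lesssim M_j,\qquad\|\widetilde U\|_{V^1}\lesssim M_j^2,\qquad\|\partial_t\widetilde U\|_2\lesssim M_j^{17}.$$
Set $w=v+\widetilde U$, so that $u=w+U^\sharp$. Define the finite quantity
$$N=N(T)=1+\sup_{t\le T}\varpi\|w\|_2^2+\int_0^T\varpi\|\nabla w\|_2^2\,dt+\sum_j\|\varpi\zeta\|_{L^{4/3}(I_j;L^2)}.$$
It is quadratic in the velocity and linear in the temperature, like the physical energy.

**Step 2.** *The energy inequality.* In $L^2(0,T;V^{-1})$ we have
$$\partial_tw+Aw+B(u,u)=(Y+\zeta)\mathbf e+(\partial_t+A)\widetilde U.$$
Moreover,
$$|\langle B(u,u),w\rangle|=\Big|\int(u\cdot\nabla w)\cdot U^\sharp\Big|\le C\delta\,\|\nabla w\|_2\big(1+\|\nabla w\|_2\big).$$
Fix $\delta$ so that $C\delta\le\frac18$. Testing with $w$ and using Poincaré's inequality, we get
$$\|w(T)\|_2^2+\frac12\int_0^T\varpi\|\nabla w\|_2^2\,dt\le\varpi(0)\|w(0)\|_2^2+2\int_{Q_T}\varpi\,\zeta\,\mathbf e\cdot w+CG(T).\tag{4.6}$$
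The first term on the right is at most $e^{-\beta T/2}\|w(0)\|_2N^{1/2}\lesssim G(T)N^{1/2}$.

**Step 3.** *The work of buoyancy.* Take $\phi$, $g$ and $\psi$ as in Lemma 4.2, and test the equation for $\zeta$ with $\varpi\psi$. This is justified by density, since $\zeta\in\mathbb F_T$ and its flux lies in $L^{4/3}(Q_T)$. The terms containing $u\zeta$ cancel, leaving
$$\langle\zeta(T),\phi\rangle+\int_{Q_T}\varpi\,\zeta\,(\mathbf e\cdot w+g)=\varpi(0)\langle\zeta_0,\psi(0)\rangle+\int_{Q_T}\varpi\,(uY+vZ)\cdot\nabla\psi.\tag{4.7}$$
By (4.4), the first term on the right is $O(G(T)N^{1/2})$.

Put $N_j=e^{\beta(T-j)}N$. With time norms taken over $I_j$, the definition of $N$ and (4.4) give
$$\|u\|_{L^4L^4}+\|\Delta\psi\|_{L^2L^2}\lesssim N_j^{1/2},\qquad\|u\|_{L^{8/3}V^{3/4}}\lesssim M_jN_j^{1/2},\qquad\|\zeta\|_{L^{4/3}L^2}\lesssim N_j.$$
From $v=w-\widetilde U$, and from Lemma 3.1(1) and (4.1) applied from time $j$, we obtain
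$$\|v\|_{L^\infty V^0\cap L^2V^1}\lesssim M_j^2N_j^{1/2},\qquad\|v\|_{L^{3/2}V^s}\lesssim M_j^2N_j.\tag{4.8}$$

By (4.3), $\int_{I_j}\!\int|u||Y||\nabla\psi|\lesssim M_jN_j^{3/4}$. For the singular term we integrate Lemma 4.3 in time. Hölder's inequality applies because $\frac1{12}+\frac25+\frac2{15}+\frac38<1$, and it gives
$$\int_{I_j}\!\int_{\mathcal D}|Z||v||\nabla\psi|\lesssim M_j^3\,N_j^{\frac25+\frac15+\frac38}=M_j^3\,N_j^{39/40}.$$
On $I_j$ we have $\varpi N_j^{39/40}\lesssim e^{-\gamma(T-j)}N^{39/40}$. The right-hand side of (4.7) is therefore $O(G(T)N^{39/40})$.

**Step 4.** *Closing the estimate.* The choice $\phi=0$, $g=0$ in (4.7) bounds the work in (4.6). Subtracting this case from (4.7) and taking the supremum over $\phi$ and $g$ bounds the temperature. Altogether,
$$\|w(T)\|_2^2+\int_0^T\varpi\|\nabla w\|_2^2\,dt+\sum_j\|\varpi\zeta\|_{L^{4/3}(I_j;L^2)}+\|\zeta(T)\|_{\mathcal H^{-9/8}}\lesssim G(T)N(T)^{39/40}.\tag{4.9}$$

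For $t\le T$ we have $N(t)\le e^{\beta(T-t)}N(T)$ and $e^{-\gamma(T-t)}G(t)\le G(T)$. Applying (4.9) at time $t$ thus gives
$$e^{-\beta(T-t)}\|w(t)\|_2^2\lesssim G(T)N(T)^{39/40}.$$
Since $G\gtrsim1$, it follows that $N\lesssim GN^{39/40}$, that is, $N\lesssim G^{40}$. Now (4.5) follows from (4.8) and (4.9).

**Step 5.** *Continuation.* Suppose that $T^*<\infty$. After restarting at a positive time, we may assume that $\zeta_0\in\mathcal H^{-1}$. By (4.5), the norms $\|v\|_{\mathbb V_T}$ are bounded for $T<T^*$.

For $t_1<T<T^*$, Lemma 3.1(2) and (4.2) give
$$\|\zeta\|_{L^2((t_1,T)\times\mathcal D)}\le C(t_1)+C\|u\|_{L^4((t_1,T^*)\times\mathcal D)}\|\zeta\|_{L^2((t_1,T)\times\mathcal D)}.$$
For $t_1$ close to $T^*$ the last term can be absorbed, so $\zeta\in L^2(Q_{T^*})$. By Lemma 3.1, the solution then extends continuously to $T^*$ in $\mathcal X$. Lemma 4.1 continues it beyond $T^*$, a contradiction. ∎

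## 5. Well-posedness for the coupled model

*Proof of Theorem 2.2.* By Proposition 3.2, (2.4) is a driver and $UZ\in L^{4/3}(Q_T)$. Since
$$u\theta=UZ+vZ+u(Y+\zeta),$$
Definition 2.1 is equivalent to (2.5) in the class $\mathbb V_T\times\mathbb W_T$. Existence, uniqueness and continuity follow from Lemma 4.1 and Proposition 4.4. The solution on $[0,t]$ is a continuous function of $\mathbf Z|_{[0,t]}$, so it is adapted.

Replacing $\dot W$ by $\mathfrak m_\varepsilon*\dot W$ replaces $(Z,U)$ by $\mathfrak m_\varepsilon*(Z,U)$. By continuity of translations, these converge almost surely in the $L^{12}(0,T)$ versions of the norms in (3.3). The first component also converges in $C([0,T];\mathcal H^{-9/8})$. By (3.5) and Lemma 3.1(2) the drivers converge, and so do the solutions. ∎

*Proof of Theorem 2.3.* **Part 1.** Combine Proposition 3.3 with Lemma 4.1 and Proposition 4.4. This also gives $\theta_\varepsilon\to\theta$ in $L^2_{\mathrm{loc}}(Q_T)$. Together with the convergence of $u_\varepsilon$ in $L^4(Q_T)$, this allows us to pass to the limit in the differential equations.

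**Part 2.** By the subsequence criterion for convergence in probability, it suffices to argue pathwise along a sequence for which $\mathbf Z_\varepsilon\to\mathbf Z$. Suppose that $u_\varepsilon$ is bounded in $L^4(Q_T)$ along a further subsequence.

The remainders $(v_\varepsilon,\zeta_\varepsilon)$ solve (2.5) with $Y_\varepsilon+a_\varepsilon\mathcal E(\mathbf e\cdot n)$ in place of $Y$. Write
$$B(u,u)=B(u,v)+B(v,U)+B(U,U),$$
and regard (2.5) as a linear system for $(v,\zeta)$, with $u$ as a given coefficient. Its source terms are $O(|a_\varepsilon|)$. By Lemma 3.1, (4.1) and (4.2), its linear part on a short interval $J$ has norm at most
$$C\big(|J|^{1/8}+\|u_\varepsilon\|_{L^4(J\times\mathcal D)}+\|U_\varepsilon\|_{L^4(J;V^{3/4})}+\|\rho^sZ_\varepsilon\|_{L^{12}(J;L^4)}\big).$$
We can split $[0,T]$ into a bounded number of intervals on which this is at most $\frac12$. By induction, $(v_\varepsilon,\zeta_\varepsilon)=O(|a_\varepsilon|)$ in the $\mathbb V\times\mathbb W$ norm of each interval.

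Since $t^{-1/8}L^{4/3}\subset L^{9/8}$, the flux $f_\varepsilon$ in the equation for $\zeta_\varepsilon$ is $O(|a_\varepsilon|)$ in $L^{9/8}(Q_T)$. Passing to a subsequence, $f_\varepsilon/a_\varepsilon\rightharpoonup f$, and in the sense of distributions
$$\theta_\varepsilon/a_\varepsilon\to\vartheta:=\mathcal E(\mathbf e\cdot n)+\mathcal If.$$
The function $\vartheta$ is continuous in time with values in $\mathcal H^{-2}$, and $\vartheta(0)=0$. By maximal regularity for the weak Dirichlet Laplacian [19], $\mathcal If\in L^{9/8}(0,T;W_0^{1,9/8})$. So $\vartheta(t)$ has trace $\mathbf e\cdot n$ for almost every $t$.

Now test the velocity equation with $\nabla^\perp\Phi$, where $\Phi\in C_c^\infty(Q_T)$, and divide by $a_\varepsilon$. All terms containing $u_\varepsilon$ vanish in the limit, so $\mathbf e^\perp\cdot\nabla\vartheta=0$.

For almost all $t,t'$, the difference $\vartheta(t)-\vartheta(t')$ thus lies in $W_0^{1,9/8}$ and has zero derivative in the direction $\mathbf e^\perp$. It therefore vanishes. Hence $\vartheta$ is constant in time and equals $\vartheta(0)=0$. This contradicts $\mathbf e\cdot n\not\equiv0$. ∎

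*Proof of Theorem 2.4.* **Step 1.** *The Markov property.* Consider first coloured noise with $\mathfrak m=\delta_0$. Fix $t_0$, and let $Z'$ and $U'$ be built from $W'=W(t_0+\cdot)-W(t_0)$. By Lemma 3.1,
$$\begin{aligned}
Z(t_0+t)-Z'(t)&=e^{t\Delta}Z(t_0)&&\in\mathbb W_T,\\
U(t_0+t)-U'(t)&=e^{-tA}U(t_0)+\mathcal S\big(\mathbf e\,e^{\cdot\Delta}Z(t_0)\big)(t)&&\in\mathbb V_T.
\end{aligned}$$
Thus $(u,\theta)(t_0+\cdot)$ satisfies Definition 2.1 with noise $\dot W'$ and initial datum $(u,\theta)(t_0)$. By uniqueness, it is the solution with these data.

For white noise, apply this identity to the renormalised approximations with $\mathfrak m=\delta_0$. It passes to the limit, because the solution is jointly continuous in the initial datum and the driver. Independence of increments gives the Markov property, and continuity in the initial datum gives the Feller property.

**Step 2.** *Moments and invariant measures.* The driver has bounded moments, so (4.5) gives the moment estimate. For zero initial data it also gives
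$$\sup_{T\ge1}\frac1T\int_0^T\mathbb E\big(\|u\|_{V^{3/4}}+\|\theta\|_{\mathcal H^{-9/8}}\big)\,dt<\infty.$$
The space $V^{3/4}\times\mathcal H^{-9/8}$ embeds compactly in $\mathcal X$. The Krylov–Bogoliubov theorem therefore yields an invariant probability measure.

Finally, take any initial datum in $\mathcal X$ and apply (4.5) from time $1$, when $\zeta(1)\in\mathcal H^{-1}$. For every $M>0$ we obtain
$$\limsup_{t\to\infty}\mathbb E\big(\|(u,\theta)(t)\|_{\mathcal X}^p\wedge M\big)\le C_p,$$
with $C_p$ independent of $M$ and of the datum. Integrating against an invariant probability measure and letting $M\to\infty$ shows that its $p$-th moment is at most $C_p$. ∎
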